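\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{te}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[On the size of a complete system of covariants]{On the size of a complete system of covariants for the binary form of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete system of covariants of the binary form of degree $d$ is shown to have at least $d^{-O(1)}p(2d)$ elements for odd $d$ and $d^{-O(1)}p(3d/2)$ elements for even $d$, where $p$ is the partition function. For odd $d$, the least number of covariants that generate a subalgebra of finite codimension is $p(2d)^{1+o(1)}$. An analogous sharp result holds for even $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_d$ be the space of complex binary forms of degree $d$, let $G=SL(2,\C)$, and let $C_d=\C[V_d\oplus\C^2]^G$ be the algebra of covariants. It is graded by degree and order, and ``homogeneous'' will refer to both gradings. A \emph{complete system} is a minimal set of homogeneous generators of $C_d$. We write $c_d$ for its cardinality and $\omega_d$ for the number of invariants in it.

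The values of $c_d$ for $d\le6$ go back to the nineteenth century. The equality $c_7=147$ is due to Cr\"oni \cite{Cr} and Bedratyuk \cite{Be}. One has $c_8=69$, and Lercier and Olive \cite{LO} proved that $c_9=476$ and $c_{10}=510$.

For general $d$ one asks how fast $c_d$ grows. Kac \cite{Kac} applied Luna's slice theorem at the form $Y_1Y_2(Y_1^{d-2}+Y_2^{d-2})$ and obtained $\omega_d\ge p(d-2)$ for odd $d$; he also considered even $d$. Dixmier, Erd\H os and Nicolas \cite{DEN} improved the bound for odd $d$ by a factor $d^{1/2-o(1)}$. These results give
$$
\log c_d\ge\bigl(\pi\sqrt{2/3}-o(1)\bigr)\sqrt d ,
$$
and we know of no larger constant in the literature. A survey is given in \cite{Kad}.

The purpose of this article is to raise this constant and to prove that the new constant is exact for a slightly relaxed generation problem. Put
$$
(n_d,\kappa_d)=\begin{cases}(2d,\ 2\pi/\sqrt3)&\text{for odd }d,\\ (3d/2,\ \pi)&\text{for even }d.\end{cases}
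$$
Thus $\kappa_d\sqrt d=\pi\sqrt{2n_d/3}$. We prove that $c_d\ge\omega_d\ge d^{-O(1)}e^{\kappa_d\sqrt d}$. For odd $d$ this is the previous bound raised to the power $\sqrt2$, up to a polynomial factor.

For odd $d$, let $J_d$ be the ideal of $C_d$ spanned by the covariants of positive degree. For even $d$, let $J_d$ be the ideal of covariants that vanish on the line $L=\C\,(Y_1Y_2)^{d/2}\times\{0\}$. Call a set of homogeneous covariants \emph{almost complete} if the subalgebra it generates contains a power of $J_d$. For odd $d$ this means that it generates all covariants of sufficiently large degree. Let $e_d\le c_d$ be the least size of such a set. We prove that
$$
\log e_d=\kappa_d\sqrt d+O(\sqrt d/\log d).
$$
We expect that $\log c_d\sim\kappa_d\sqrt d$ as well, but the upper bound for $c_d$ itself is \emph{not} proved here.

The use of slices is Kac's idea. The gain comes from forms with two roots of multiplicity about $\sqrt d\log d$. The upper bound rests on a count of coloured zero-sum free sequences in cyclic groups of arbitrary order. For prime order and one colour, such counts were obtained by a different method by Szemer\'edi and Vu \cite{SV} and by Nguyen and Vu \cite{NV}.

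Throughout, $d$ is sufficiently large and all implied constants are absolute.

\section{Preliminaries}

Let $T=\{\operatorname{diag}(t,t^{-1})\}\subset G$, with normalizer $N(T)$. Every element of $N(T)\setminus T$ inverts $T$ and has square $-1$. We use the Hardy--Ramanujan formula
\begin{equation}\label{HR}
p(n)\sim\frac{e^{\pi\sqrt{2n/3}}}{4\sqrt3\,n}.
\end{equation}

Let $W$ be $V_d\oplus\C^2$ or $V_d$. A point $w\in W$ is \emph{stable} if its orbit is closed and its stabilizer $H$ is finite. A form whose roots all have multiplicity less than $d/2$ is stable. Let $\epsilon(w)$ be the embedding dimension of $\operatorname{Spec}\C[W]^G$ at the image of $w$. It is at most the number of generators of $\C[W]^G$.

Let $w$ be stable, and let $N$ be an $H$-invariant complement to $\mathfrak g w$ in $W$. By Luna's theorem \cite{Lu}, the completed local rings of $W/\!/G$ at $w$ and of $N/\!/H$ at $0$ are isomorphic. Hence
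\begin{equation}\label{Luna}
\epsilon(w)=\text{the minimal number of generators of }\C[N]^H.
\end{equation}

When a finite group acts diagonally, we call a nonconstant invariant monomial an \emph{atom} if it is not a product of two such monomials. If $B$ is the algebra of invariants, the atoms form a basis of $B_+/B_+^2$.

\begin{lm}\label{local}
Let $\epsilon_d$ be the maximum of $\epsilon(w)$ over the stable points of $V_d\oplus\C^2$. Then
$$\epsilon_d\le e_d\le 2d^8(\epsilon_d+2d+1).$$
\end{lm}

\begin{proof}
The variety $Z=\operatorname{Spec}C_d$ has dimension $d$. The stabilizer of a point with closed orbit is reductive, so it is finite or contains a conjugate of $T$. The $T$-fixed points are $0$ for odd $d$ and the points of $L$ for even $d$. The image of $L$ in $Z$ is closed, because the quadratic invariant is not constant on $L$. Therefore the complement $Z^\circ$ of the zero set of $J_d$ consists exactly of the images of the stable points.

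Suppose that a subalgebra $A$ contains $J_d^k$, and let $z\in Z^\circ$. Take $h\in J_d$ with $h(z)\ne0$. Then $A[h^{-k}]=C_d[h^{-k}]$, so the embedding dimension at $z$ is at most the number of generators of $A$. This proves the first inequality.

Let $E$ be the span of a complete system, and put $M=\epsilon_d+2d+1$. For distinct $z,z'\in Z$, the tuples $(g_1,\dots,g_M)\in E^M$ that do not separate $z$ from $z'$ have codimension $M>2d$. For $z\in Z^\circ$, the tuples whose differentials do not span $\mathfrak m_z/\mathfrak m_z^2$ have codimension at least $M-\epsilon_d+1>d$. So a generic tuple separates all points of $Z$ and spans the cotangent space at every point of $Z^\circ$.

Let $A$ be generated by the homogeneous components of such a tuple. By Jordan's theorem (see \cite{DK}), a complete system consists of covariants of degree less than $d^6$ and order less than $2d^2$. Thus there are at most $2d^8M$ components. Their only common zero is the vertex of $Z$, so $C_d$ is a finite $A$-module.

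Let $z\in Z^\circ$ and $\mathfrak n=\mathfrak m_z\cap A$. Then $z$ is the only point above $\mathfrak n$, and $\mathfrak n$ generates $\mathfrak m_z$ locally at $z$. By Nakayama's lemma $(C_d/A)_{\mathfrak n}=0$. Hence the conductor $\operatorname{Ann}_A(C_d/A)$, which is an ideal of $C_d$ contained in $A$, has no zero in $Z^\circ$. It therefore contains a power of $J_d$.
\end{proof}

A \emph{sequence} in an abelian group means a finite multiset. It is \emph{free} if no nonempty subsequence has sum $0$. Let $\Sigma(S)$ be the set of subsequence sums of $S$, including the empty sum $0$. Olson \cite{Ol} proved that a free sequence of $k$ distinct elements has at least $k^2/9$ different nonempty subsequence sums.

\begin{lm}\label{sums}
Let $S$ be a free sequence in a finite abelian group.
\begin{enumerate}
\item[({\it i})] If $S_1,\dots,S_h$ are disjoint subsequences of $S$, then $\sum_i(|\Sigma(S_i)|-1)\le|\Sigma(S)|-1$.
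\item[({\it ii})] If no value occurs more than $\mu$ times in $S$, then $|\Sigma(S)|>|S|^2/(9\mu)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $a_i$ be the sum of all terms of $S_1,\dots,S_{i-1}$. The sets $a_i+(\Sigma(S_i)\setminus\{0\})$ lie in $\Sigma(S)\setminus\{0\}$. They are disjoint, because subtracting two expressions for a common element gives a nonempty zero-sum subsequence. This proves ({\it i}). For ({\it ii}), split $S$ into $\mu$ sets and apply ({\it i}), Olson's theorem and the Cauchy--Schwarz inequality.
\end{proof}

\section{Irreducible invariants at forms with two multiple roots}

Put $a=\lceil\sqrt d\log d\rceil$. Define $q$, $\nu$ and $f\in V_d$ by
$$
\begin{array}{llll}
q=d-2a,&\nu=2,&f=(Y_1Y_2)^a(Y_1^{q}+Y_2^{q})&\text{for odd }d,\\[2pt]
q=d/2-a,&\nu=3,&f=(Y_1Y_2)^a(Y_1^{2q}+Y_2^{2q})&\text{for even }d.
\end{array}
$$

\begin{pr}\label{lower}
For $w=f\in V_d$, and also for $w=(f,0)\in V_d\oplus\C^2$, we have $\epsilon(w)\ge d^{-O(1)}e^{\kappa_d\sqrt d}$.
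\end{pr}

\begin{proof}
The point $w$ is stable. Its stabilizer $H$ permutes the two multiple roots of $f$, so $H\subset N(T)$. The group $H_0=H\cap T$ is given by $t^q=1$ for odd $d$ and by $t^{2q}=1$ for even $d$. In both cases the character $\zeta(t)=t^2$ of $H_0$ has order $q$.

The monomials of $V_d$ have the characters $\zeta^j$, where $-q-a\le j\le a$ for odd $d$ and $-q-a\le j\le q+a$ for even $d$. So each of $\zeta,\zeta^2,\dots,\zeta^a$ occurs at least $\nu$ times in $V_d$. The tangent space $\mathfrak gw\cong\mathfrak g$ has the characters $1,\zeta,\zeta^{-1}$. Hence a system of $H_0$-eigencoordinates on $N$ includes $\nu$ coordinates of character $\zeta^{-j}$ for each $2\le j\le a$, and $\nu-1$ coordinates of character $\zeta^{-1}$. Give these coordinates the weight $j$, respectively $1$.

Let $\mathcal M$ be the set of monomials of total weight $q$ in these coordinates. Every element of $\mathcal M$ is an atom of $B=\C[N]^{H_0}$. If $H=H_0$, then \eqref{Luna} gives $\epsilon(w)\ge|\mathcal M|$.

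Otherwise take $\sigma\in H\setminus H_0$. For $z\in\mathcal M$, the polynomial $\sigma z$ involves only coordinates of characters $\zeta,\dots,\zeta^a$. Since $2a<q$, it contains no monomial of $\mathcal M$. Thus the $H$-invariants $z+\sigma z$ are linearly independent modulo $B_+^2$, and again $\epsilon(w)\ge|\mathcal M|$.

The set $\mathcal M$ corresponds to the $\nu$-tuples of partitions of total size $q$, with all parts at most $a$, in which the last partition has no part $1$. Put $b=\lfloor q/\nu\rfloor$. At most $b\,p(b-a)$ partitions of $b$ have a part greater than $a$. By \eqref{HR},
$$
p(b-a)/p(b)=O\bigl(e^{-\pi a/\sqrt{6b}}\bigr)=O\bigl(d^{-\pi/\sqrt6}\bigr)=o(1/d).
$$
So at least half of the partitions of $b$ have all parts at most $a$. Take $\nu$ such partitions, move all parts $1$ from the last to the first, and add $q-\nu b$ further parts $1$ to the first. This map to $\mathcal M$ is at most $(b+1)$-to-one, whence
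$$|\mathcal M|\ge\frac{(p(b)/2)^\nu}{b+1}.$$
Finally $\nu^2b=n_d-O(a)$, so $\nu\sqrt b=\sqrt{n_d}-O(\log d)$. The claim follows from \eqref{HR}.
\end{proof}

\section{Counting free sequences}

In this section $n$ is a large integer, $m$ is a positive integer, and $Q$ is a cyclic group with $m|Q|\le n$. A multiset on $X=Q\times\{1,\dots,m\}$ is called free if its sequence of values in $Q$ is free. Our aim is the following bound.

\begin{pr}\label{count}
The number of free multisets on $X$ is at most
$$\exp\bigl(\pi\sqrt{2n/3}+O(\sqrt n/\log n)\bigr).$$
\end{pr}

Fix the parameters
$$
u=\lceil\log^3n\rceil,\qquad s=\lceil\sqrt n/u\rceil,\qquad \eta=u^{10}/\sqrt n .
$$
Call a sequence \emph{thin} if no value occurs more than $mu^2$ times. For a character $\chi$ of a subgroup $Q_0\subset Q$, write $\chi(x)=e^{2\pi i\theta(x)}$ with $-1/2<\theta(x)\le1/2$.

Following Erd\H os, Heilbronn and Olson, for a finite subset $B$ of an abelian group we put
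$$\lambda_B(x)=|(B+x)\setminus B|.$$
This function is subadditive. Adjoining a term $x$ to a sequence $S$ increases $|\Sigma(S)|$ by $\lambda_{\Sigma(S)}(x)$.

\begin{lm}\label{char}
Let $S$ be a thin free sequence in $Q$. There are a subgroup $Q_0$ and a character $\chi$ of $Q_0$ such that all but at most $30s\log n$ terms of $S$ lie in $Q_0$ and satisfy $0<|\theta(x)|\le\eta$.
\end{lm}

\begin{proof}
Choose $Q_0$ to maximize $|S\cap Q_0|+20s\log_2[Q:Q_0]$, where terms are counted with multiplicity. Then at most $20s\log_2n$ terms lie outside $Q_0$; we discard them. Every proper subgroup of $Q_0$ misses at least $20s$ of the remaining terms. If $Q_0=0$, no term remains and we are done. Otherwise $q=|Q_0|>|S|\ge20s$.

We proceed in rounds. A round begins by using $s$ terms not used before. Let $B$ denote the set of subsequence sums of the terms used in the current round. As long as $|B|\le q/4$ and some unused term $x$ has $\lambda_B(x)>q/s$, we use $x$ as well. A round uses at most $2s$ terms. If it ends with $|B|>q/4$, we begin a new one. By Lemma \ref{sums}({\it i}) this happens at most seven times.

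So after using at most $16s$ terms we have a set $B$ with $\beta=|B|/q\le1/4$ such that
\begin{equation}\label{small}
\lambda_B(x)\le q/s\quad\text{for every unused term }x.
\end{equation}
By Lemma \ref{sums}({\it ii}), $\beta\ge s^2/(9mu^2q)\ge1/(9u^4)$.

Let $D$ be the set of subsequence sums of $\lfloor\beta s/2\rfloor\ge s/(20u^4)$ unused terms. By Lemma \ref{sums}({\it ii}), $|D|\ge q/(3600u^{12})$. By \eqref{small}, $|B\cap(B+x)|\ge|B|/2$ for every $x\in D$. For a character $\chi$ of $Q_0$ put
$$
\widehat B(\chi)=\frac1q\sum_{x\in B}\chi(x),\qquad \tau(\chi)=\frac1{|D|}\sum_{x\in D}\chi(x).
$$
Averaging the identity $|B\cap(B+x)|/q=\sum_\chi|\widehat B(\chi)|^2\chi(x)$ over $D$ gives
$$\sum_\chi|\widehat B(\chi)|^2|\tau(\chi)|\ge\beta/2.$$
The trivial character contributes $\beta^2\le\beta/4$. Also $\sum|\widehat B|^2=\beta$ and $\sum|\tau|^2=q/|D|$. By the Cauchy--Schwarz inequality, some $\chi\ne1$ satisfies
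$$
|\widehat B(\chi)|\ge\tfrac14\sqrt{\beta|D|/q}\ge1/(720u^8).
$$
For an unused term $x$ we have
$$
4|\theta(x)|\,|\widehat B(\chi)|\le|\chi(x)-1|\,|\widehat B(\chi)|\le2\lambda_B(x)/q\le2/s,
$$
and hence $|\theta(x)|\le\eta$.

At least $4s$ unused terms lie outside $\ker\chi$. So $\chi$ has order at least $1/\eta$, and $|\ker\chi|\le\eta q$. By Lemma \ref{sums}({\it ii}), fewer than $3u\sqrt{\eta n}\le s$ terms lie in $\ker\chi$. Altogether there are at most $20s\log_2n+17s\le30s\log n$ exceptions.
\end{proof}

Given $Q_0$ and $\chi$, put $q=|Q_0|$ and form the group
$$
\Gamma=\{(x,\theta)\in Q_0\times\mathbb R:\ \chi(x)=e^{2\pi i\theta}\}.
$$
We lift $x\in Q_0$ to $(x,\theta(x))$ and regard $\theta$ as a homomorphism $\Gamma\to\mathbb R$. At most $yq$ elements of $\Gamma$ satisfy $0<\theta\le y$. If $\theta(\alpha)>0$, then $|\Gamma/\Z\alpha|=\theta(\alpha)q$.

\begin{lm}\label{sign}
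A thin sequence in $Q_0$ having $2s$ terms with $0<\theta\le\eta$ and $2s$ terms with $-\eta\le\theta<0$ is not free.
\end{lm}

\begin{proof}
Compare the medians of $|\theta|$ in the two groups of terms. After replacing $\chi$ by $\bar\chi$ if necessary, we find $s$ positive terms $S_+$ and $s$ negative terms $S_-$ such that no term of $S_-$ has larger $|\theta|$ than any term of $S_+$. We work in $\Gamma$.

The sums of two terms of $S_+$ take at most $2\eta q$ values. So some $\alpha$ is the sum of at least $s(s-1)/(4\eta q)$ pairs. Each term belongs to at most $mu^2$ of these pairs. Hence there are at least
$$
\frac{s(s-1)}{8\eta q\,mu^2}\ge\frac{\sqrt n}{9u^{14}}
$$
disjoint pairs with sum $\alpha$.

The terms of $S_-$ satisfy $-\theta(\alpha)<\theta<0$. They therefore remain thin in the group $\Gamma/\Z\alpha$, whose order is at most $2\eta q$. Take $k=\lceil5u^6n^{1/4}\rceil\le s$ of them. Since $k^2/(9mu^2)>2\eta q$, Lemma \ref{sums}({\it ii}) shows that they are not free in $\Gamma/\Z\alpha$. Thus a nonempty subsequence has sum $-j\alpha$, and the bounds on $\theta$ give $1\le j\le k$. As $k\le\sqrt n/(9u^{14})$, we can add $j$ of the disjoint pairs and obtain the sum $0$.
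\end{proof}

\begin{lm}\label{step}
Let $B\subset\Gamma$ be finite and nonempty, and let $D$ be a set of $r\ge1$ elements with $\theta>0$. Put $\lambda=\max_{x\in D}\lambda_B(x)$. If $|B|\ge ur$, then $\lambda\ge(1-1/u)^2r$. If $|B|<ur$, then $\lambda\ge|B|/(4u)$.
\end{lm}

\begin{proof}
Put $M=|B|$. Clearly $1\le\lambda\le M$. Let $x_0\in D$ have the largest $\theta$. The sets $D+(i-1)x_0$, $i\ge1$, are disjoint, as one sees from the values of $\theta$. On the $i$th of them $\lambda_B\le i\lambda$. Therefore
$$
\frac{M^2}2\ge\sum_{\theta(x)>0}|B\cap(B+x)|\ge r\sum_{i\ge1}\max(M-i\lambda,0)\ge\frac{r(M-\lambda)^2}{2\lambda}.
$$
Thus $\lambda\ge r(1-\lambda/M)^2$. If $M\ge ur$, then either $\lambda\ge r$ or $\lambda/M<1/u$, which gives the first claim. In any case $\lambda\ge\min(M/2,r/4)$, which gives the second.
\end{proof}

The next lemma rests on the ``lex game'' description of standard monomials \cite{FRR}. For $F\subset X^k$ and $x\in X$, put $F_x=\{\xi\in X^{k-1}:(x,\xi)\in F\}$. Define recursively when $i=(i_1,\dots,i_k)\in\Z_{\ge0}^k$ is \emph{admissible} for $F$. For $k=0$ this means $F\ne\emptyset$. For $k>0$ it means that $(i_2,\dots,i_k)$ is admissible for $F_x$ for at least $i_1+1$ elements $x$.

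\begin{lm}\label{lex}
Suppose that $F\subset X^k$ is invariant under permutations of the coordinates. Then the number of orbits in $F$ is at most the number of multisets $\{i_1,\dots,i_k\}$ arising from admissible vectors.
\end{lm}

\begin{proof}
Identify $X$ with a subset of $\C$. Order exponent vectors by comparing $(i_k,\dots,i_1)$ lexicographically. We claim that, for any $F$, a monomial $z^i$ with inadmissible $i$ agrees on $F$ with a linear combination of smaller monomials. This is clear for $k=0$.

Write $i=(i_1,i')$ and $z=(z_1,z')$. At most $i_1$ elements $x$ make $i'$ admissible for $F_x$. Let $P$ be a monic polynomial of degree $i_1$ that vanishes at all of them. For every other $x$, induction gives $z'^{\,i'}=\sum_{j'<i'}\gamma_{j'}(x)z'^{\,j'}$ on $F_x$. Extend the $\gamma_{j'}$ to polynomials. Then
$$P(z_1)z'^{\,i'}=\sum_{j'<i'}P(z_1)\gamma_{j'}(z_1)z'^{\,j'}\quad\text{on }F,$$
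which proves the claim.

So the admissible monomials span the functions on $F$. Their symmetrizations span the invariant functions, and a symmetrization depends only on the multiset of exponents.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Take a free multiset on $X$. Suppose that $r$ elements occur in it at least $u^2$ times. Lemma \ref{sums}({\it ii}), applied to $u^2$ copies of each, gives $r<3\sqrt n/u$. Remove all copies of these elements. What remains is thin, and so has at most $3u\sqrt n$ terms.

By Lemmas \ref{char} and \ref{sign}, we can remove $O(s\log n)$ further terms so that, for suitable $Q_0$ and $\chi$, all remaining values lie in $Q_0$ and satisfy $0<\theta\le\eta$. The removed part has $O(s\log n)$ distinct elements, each of multiplicity less than $n$. There are thus $\exp(O(s\log^2n))=\exp(O(\sqrt n/\log n))$ possibilities for it. There are at most $n^3$ possibilities for $Q_0$, $\chi$ and the remaining length $k\le3u\sqrt n$.

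Fix these data. Let $F\subset X^k$ be the set of free tuples whose values lie in $Q_0$ and satisfy $0<\theta\le\eta$. Let $i$ be admissible for $F$. Divide $1,\dots,k$ into $O(u^{11})$ consecutive blocks of length at most $1/(2\eta)$.

We choose $x_1,\dots,x_k$ successively, keeping $(i_{j+1},\dots,i_k)$ admissible for $F_{x_1\dots x_j}$. At step $j$ there are at least $i_j+1$ choices, so at least $r_j=\lceil(i_j+1)/m\rceil$ distinct values are available. Let $B\subset\Gamma$ be the set of subsequence sums of the terms already chosen in the current block. Choose $x_j$ so that $\lambda_B(x_j)$ is maximal. The resulting tuple belongs to $F$. Within a block all subsequence sums satisfy $0\le\theta\le1/2$, so $B$ always maps injectively to $Q_0$.

Call step $j$ \emph{exceptional} if $|B|<ur_j$. By Lemma \ref{step}, such a step multiplies $|B|$ by at least $1+1/(4u)$. Hence there are $O(u\log n)$ exceptional steps in each block, and $O(u^{13})$ in all. Every other step increases $|B|$ by at least $(1-1/u)^2r_j$. By Lemma \ref{sums}({\it i}), the increases over all blocks add up to less than $|Q_0|$. Consequently
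$$
\sum_{j\text{ not exceptional}}(i_j+1)\le(1-1/u)^{-2}\,m|Q_0|\le n':=(1-1/u)^{-2}n .
$$
So the multiset $\{i_j+1\}$ consists of a partition of an integer at most $n'$, together with $O(u^{13})$ further numbers not exceeding $n$. By \eqref{HR}, there are at most $\exp(\pi\sqrt{2n'/3}+O(u^{14}))$ such multisets. Since $\sqrt{n'}=\sqrt n+O(\sqrt n/u)$, Lemma \ref{lex} completes the proof.
\end{proof}

For dihedral stabilizers we need one more consequence. Put $K=\lceil31s\log n\rceil$.

\begin{lm}\label{flip}
Let $S$ and $S'$ be sequences of length $K$ in $Q$, in each of which no value occurs more than $m$ times. Then $S\cup S'$ or $S\cup(-S')$ is not free.
\end{lm}

\begin{proof}
Both unions are thin. Suppose that $S\cup S'$ is free, and apply Lemma \ref{char} to it. Each of $S$ and $S'$ has at least $4s$ terms with $0<|\theta|\le\eta$, and hence $2s$ such terms with a common sign of $\theta$. In one of the two unions these signs are opposite, and Lemma \ref{sign} applies.
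\end{proof}

\section{Almost complete systems of covariants}

\begin{pr}\label{upper}
Every stable point $w=(f,v)\in V_d\oplus\C^2$ satisfies
$$\log\epsilon(w)\le\kappa_d\sqrt d+O(\sqrt d/\log d).$$
\end{pr}

\begin{proof}
Put $W=V_d\oplus\C^2$, and let $H$ be the stabilizer of $w$. The restriction $\C[W]^H\to\C[N]^H$ is surjective. So by \eqref{Luna} it suffices to bound the number of generators of $\C[W]^H$.

If $|H|\le120$, this algebra is generated in degrees at most $120$ by Noether's bound, and $d^{O(1)}$ generators suffice. Otherwise $H$ is cyclic or binary dihedral, and we may assume that $H\subset N(T)$. The group $H_0=H\cap T$ is then cyclic of some order $r>1$, which forces $v=0$. Since $w$ is stable, $f$ contains a monomial of nonzero weight. This weight is divisible by $r$, so $r\le d$.

Let $Q$ be the group of characters of $H_0$ generated by $t\mapsto t^2$, and put $q=|Q|$. For odd $d$ we have $-1\notin H$, so $r$ is odd and $q=r\le d$. For even $d$ we have $-1\in H$, so $q=r/2\le d/2$. In both cases the $d+1$ coordinates of $V_d$ have their characters in $Q$, and each character occurs at most $m=\lceil(d+1)/q\rceil$ times. Moreover
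$$
mq\le d+q\le n_d .
$$
We may therefore identify these coordinates with elements of $X$ and use Section 4 with $n=n_d$.

Let $B=\C[W]^{H_0}$. Every exponent in an atom of $B$ is at most $r\le d$. The coordinates of $V_d$ occurring in an atom form a multiset that is free after at most one term is deleted. By Proposition \ref{count}, the number $\Lambda$ of atoms satisfies
$$
\log\Lambda\le\kappa_d\sqrt d+O(\sqrt d/\log d).
$$
This settles the case $H=H_0$.

Now let $\sigma\in H\setminus H_0$. It acts on $B$ as an involution. It permutes the coordinates up to scalars and inverts their characters. Put $R=B^\sigma$ and $\operatorname{tr}b=b+\sigma b$. For $b_1,b_2\in B_+$ we have
$$
\operatorname{tr}(b_1b_2)+\operatorname{tr}(b_1\,\sigma b_2)=\operatorname{tr}b_1\cdot\operatorname{tr}b_2\in R_+^2 .
$$
So, modulo $R_+^2$, applying $\sigma$ to a proper factor changes the sign of the trace. Apply this to a product $b_1b_2b_3$, first with the factor $b_3$, then with $b_2$, and then with $\sigma(b_2b_3)$. We obtain $\operatorname{tr}(B_+^3)\subset R_+^2$. Hence $R_+/R_+^2$ is spanned by the traces of the atoms and of the products of two atoms.

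Suppose that the atoms $b_1$ and $b_2$ each involve at least $5K$ distinct coordinates of $V_d$. Choose five disjoint $K$-sets of coordinates from each, and apply Lemma \ref{flip} to the five resulting pairs. At least three pairs give the same alternative. So $b_1b_2$ or $b_1\,\sigma b_2$ lies in $B_+^3$, and in either case $\operatorname{tr}(b_1b_2)\in R_+^2$.

Thus we need only those products in which one atom involves fewer than $5K$ distinct coordinates of $V_d$. There are $\exp(O(K\log d))=\exp(O(\sqrt d/\log d))$ such atoms. Hence $R$ has a generating set of size at most $\Lambda\exp(O(\sqrt d/\log d))$.
\end{proof}

Combining Lemma \ref{local} with Propositions \ref{lower} and \ref{upper}, we arrive at our main result.

\begin{te}
Let $\kappa_d=2\pi/\sqrt3$ for odd $d$ and $\kappa_d=\pi$ for even $d$. As $d\to\infty$, the following hold.
\begin{enumerate}
\item[({\it i})] A complete system of covariants of the binary form of degree $d$ satisfies
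$$c_d\ge\omega_d\ge d^{-O(1)}e^{\kappa_d\sqrt d}.$$
\item[({\it ii})] The least size $e_d$ of an almost complete system satisfies
$$d^{-O(1)}e^{\kappa_d\sqrt d}\le e_d\le e^{\kappa_d\sqrt d+O(\sqrt d/\log d)}.$$
The same bounds hold for the largest embedding dimension $\epsilon_d$ of $\operatorname{Spec}C_d$ at the image of a stable point.
\end{enumerate}
In particular, for odd $d$ the least number of homogeneous covariants that generate all covariants of sufficiently large degree is $\exp\bigl((2\pi/\sqrt3+o(1))\sqrt d\bigr)$.
\end{te}

By ({\it ii}), no slice at a stable point can improve the constants in ({\it i}). For odd $d$ this covers every nonzero closed orbit.

\section{Appendix}

The table compares Kac's slice with the slices of Section 3. Here $a=\lceil\sqrt d\log d\rceil$, and the bounds are stated up to a factor $d^{O(1)}$.
$$
\begin{array}{|c||c|c|c|}
\hline
d&\text{form}&\text{bound for }\omega_d&\text{coefficient of }\sqrt d\\
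\hline\hline
\text{odd \cite{Kac}}&Y_1Y_2(Y_1^{d-2}+Y_2^{d-2})&p(d)&\pi\sqrt{2/3}\approx2.565\\
\hline
\text{odd}&(Y_1Y_2)^a(Y_1^{d-2a}+Y_2^{d-2a})&p(2d)&2\pi/\sqrt3\approx3.628\\
\hline
\text{even}&(Y_1Y_2)^a(Y_1^{d-2a}+Y_2^{d-2a})&p(3d/2)&\pi\approx3.142\\
\hline
\end{array}
$$

\end{document}
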